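\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\newtheorem*{conjR}{Conjecture (R)}
\newtheorem*{quest}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conj}{\operatorname{conj}}

\title{Finitely presented residually finite groups without property $R_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely presented, torsion-free, residually finite group which is not solvable-by-finite and has an automorphism with a single twisted conjugacy class. Thus a conjecture of Fel'shtyn and Troitsky on property $R_\infty$ fails even for finitely presented groups. We also show that every recursively presented group embeds in a finitely presented group without property $R_\infty$, and we determine the subgroups of finitely generated residually finite groups without this property.

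\smallskip\noindent
{\bf 2020 Mathematics Subject Classification} Primary 20E45; Secondary 20E26, 20E36, 20F05.

\smallskip\noindent
{\bf Keywords} Property $R_\infty$, twisted conjugacy, finitely presented groups, residually finite groups.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ gives an action of $G$ on itself, in which $x$ sends $g$ to $xg\varphi(x)^{-1}$. The orbits are the \emph{$\varphi$-twisted conjugacy classes}, and their number is the \emph{Reidemeister number} $R(\varphi)$. The group has \emph{property $R_\infty$} if no automorphism has finite Reidemeister number. At the other extreme, $\varphi$ is called \emph{uniform} if $R(\varphi)=1$.

These notions come from fixed point theory, where $G$ is the fundamental group of a compact polyhedron and is therefore finitely presented. Property $R_\infty$ holds for non-elementary hyperbolic groups~\cite{LL}, for finitely generated groups with infinitely many ends~\cite{FIMSW}, and for many Artin and Coxeter groups~\cite{SV,Sor}. It fails for many solvable groups, including some of exponential growth~\cite{GW}. It also fails for Osin's finitely generated groups with two conjugacy classes~\cite{Osin}, which are not residually finite. Fel'shtyn and Troitsky~\cite{FT15} proposed the following explanation, see also~\cite[Problem~19.28]{Kou}.

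\begin{conjR}
Every finitely generated residually finite group without property $R_\infty$ is solvable-by-finite.
\end{conjR}

Jabara~\cite{Jab} obtained the first results in this direction, and Troitsky~\cite{Tro} proved the conclusion for groups of finite upper rank. Soroko and Vaskou~\cite{SV} record Conjecture~(R) together with a weaker Conjecture~(NA), which asks only that the group be amenable. They report that the proof of the latter in~\cite{FT12} is mistaken. Conjecture~(NA) is also discussed in the recent papers~\cite{DLS,Sor}.

Our main result is that Conjecture~(R) fails in the class of groups for which the subject was created.

\begin{thm}\label{thm:1}
There is a finitely presented, torsion-free, residually finite group which has a uniform automorphism and contains the unitriangular group $UT_m(\Z)$ for every $m$. In particular, it does not have property $R_\infty$ and is not solvable-by-finite.
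\end{thm}

The group is assembled from $1+I$, where $I$ is a nil ring spanned by paths in a cycle. Two families of quadratic relations force a certain unit $y$ to act on every long path as a root of unity of even order, and each turn around the cycle doubles this order. This has two consequences. First, a suitable diagonal matrix acts on $1+I$ by a uniform automorphism. Second, the long paths behave as if they lay on a line rather than on a cycle, which allows us to derive all relations of the group from finitely many.

Several ingredients have precedents. The group is modeled on that of Abels~\cite{Abe}, and its metabelian pieces are finitely presented for the reason found by Baumslag~\cite{Bau} and Bieri--Strebel~\cite{BS}. The use of a polynomial variable as a counter, and its expression as a rational function of degree three in a unit, come from Kharlampovich--Myasnikov--Sapir~\cite{KMS}. Lemma~\ref{lem:local} is in the spirit of the work of Krsti\'c and McCool~\cite{KM} on Steinberg groups. A Steinberg group over a graded algebra was recently used in~\cite{OAI} to obtain an infinite finitely presented residually finite $2$-group. We do not use that result.

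The group of Theorem~\ref{thm:1} is amenable. Our second theorem shows that, without residual finiteness, finite presentability imposes no condition beyond Higman's. We are not aware of an earlier finitely presented non-amenable group without property $R_\infty$.

\begin{thm}\label{thm:2}
There is a finitely presented group which has a uniform automorphism and contains every recursively presented group.
\end{thm}

The proof combines Higman's theorem with an ascending HNN extension, a combination used for a different purpose in~\cite{OS}. Finally, if we keep residual finiteness and ask only for finite generation, the possible subgroups can be described exactly. Call a group \emph{residually finite-solvable} if its finite solvable quotients separate its elements.

\begin{thm}\label{thm:3}
Let $\Lambda$ be a countable group.
\begin{enumerate}
\item $\Lambda$ embeds in a finitely generated residually finite group with a uniform automorphism if and only if $\Lambda$ is residually finite-solvable.
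\item $\Lambda$ embeds in a finitely generated residually finite group without property $R_\infty$ if and only if some subgroup of finite index in $\Lambda$ is residually finite-solvable.
\end{enumerate}
\end{thm}

For instance, every finitely generated linear group satisfies the condition in~(2), so such overgroups need not be amenable. Necessity is a short consequence of a theorem of Guralnick and Navarro~\cite{GN}. It is the only part of the paper which depends on the classification of finite simple groups. The embedding is a self-referential version of the wreath product embeddings of Neumann--Neumann~\cite{NN} and Wilson~\cite{Wil}.

Section~\ref{sec2} contains a reduction common to all three theorems. We construct the group for Theorem~\ref{thm:1} in Section~\ref{sec3} and prove that it is finitely presented in Section~\ref{sec4}. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec5} and~\ref{sec6}. Section~\ref{sec7} states what remains open.

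\section{Preliminaries on twisted conjugacy}\label{sec2}

We write $[g,h]=ghg^{-1}h^{-1}$ and $\conj_g(h)={}^gh=ghg^{-1}$. An automorphism $\alpha$ is uniform exactly when the map $L_\alpha(x)=x\alpha(x)^{-1}$ is surjective. This map is injective exactly when $\alpha$ fixes no nontrivial element.

\emph{Step 1: Recognize uniform automorphisms.}

\begin{lem}\label{lem:unif}
An automorphism $\alpha$ of $G$ is uniform in each of the following cases.
\begin{enumerate}
\item It is uniform on an invariant normal subgroup $K$ and on $G/K$.
\item $G$ is a union of invariant subgroups on which $\alpha$ is uniform.
\item $G$ is a finite direct product, $\alpha$ permutes the factors in cycles of length $d$, and $\alpha^d$ is uniform on each factor.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), every element is twisted conjugate to an element of $K$, and hence to $1$. Case (2) is clear. In (3) we may assume that there is one cycle. The equation $L_\alpha(x)=g$ reads $x_i=g_i\alpha(x_{i-1})$ for $i\in\Z/d\Z$. Eliminating $x_1,\dots,x_{d-1}$ leaves
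$x_0=g_0\alpha(g_{d-1})\cdots\alpha^{d-1}(g_1)\,\alpha^d(x_0)$, which has a solution.
\end{proof}

\emph{Step 2: Add a group of operators.}

The next construction turns finiteness properties of a group with operators into finiteness properties of a group, without losing uniformity.

\begin{prop}\label{prop:double}
Let $E$ be a group with a uniform automorphism $\theta$ such that $\theta^d=1$. Let $E$ act on a group $H$ by automorphisms which commute with a uniform automorphism $\alpha$ of $H$. Form $G=H^d\rtimes E$, where $e\in E$ acts on the $i$-th factor as $\theta^{-i}(e)$, for $0\le i<d$. Then $G$ has a uniform automorphism.
\end{prop}

\begin{proof}
Put $\psi(h_0,\dots,h_{d-1})=(\alpha(h_{d-1}),h_0,\dots,h_{d-2})$. Comparing coordinates gives $\psi(e\cdot h)=\theta(e)\cdot\psi(h)$, so $(h,e)\mapsto(\psi(h),\theta(e))$ is an automorphism of $G$. It is uniform by parts (3) and (1) of Lemma~\ref{lem:unif}.
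\end{proof}

\emph{Step 3: Keep finite presentability.}

We use the following theorem of Bridson, Howie, Miller and Short~\cite[Theorem~A]{BHMS}. A subgroup of a finite direct product of finitely presented groups is finitely presented if its projection to each pair of factors has finite index.

\begin{corl}\label{cor:fp}
Let $\Delta=H\rtimes T$ be finitely presented, with $T$ free abelian of finite rank. Suppose that $H$ has a uniform automorphism commuting with the action of $T$. Then $\Delta^{15}$ has a finitely presented subgroup which contains $H^{15}$ and has a uniform automorphism.
\end{corl}

\begin{proof}
Let $\zeta$ be a primitive $15$-th root of unity, let $E=T\otimes\Z[\zeta]$, and let $\theta$ be multiplication by $\zeta$. Since $15$ is not a prime power, $1-\zeta$ is a unit, so $\theta$ is uniform. Choose an additive epimorphism $h\colon\Z[\zeta]\to\Z$, let $E$ act on $H$ through $\mathrm{id}\otimes h\colon E\to T$, and form $G=H^{15}\rtimes E$ as in Proposition~\ref{prop:double}.

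The functionals $h_i(x)=h(\zeta^{-i}x)$, $0\le i<15$, have no common nonzero zero, so they define an embedding $G\to\Delta^{15}$. Any two of them are linearly independent, because $\zeta^{i-j}$ is irrational for $i\ne j$. Hence the image of $G$ in each pair of factors has finite index.
\end{proof}

\section{A nil ring and its group of units}\label{sec3}

Fix $n=30$ and $N=(4n)!$. For $r\ge0$ put
\[
Y_r=\Z[\tfrac12]\bigl[y^{\pm1},(y^{2^rN}-1)^{-1}\bigr],\qquad Y=Y_0,\qquad S=Y[b],
\]
where $y$ and $b$ are commuting variables. We regard $Y_r$ as a $Y$-bimodule, with $Y$ acting on the right by inclusion and on the left through $y\mapsto y^{2^r}$. Thus $Y_r$ is obtained from the left copy of $Y$ by adjoining a $2^r$-th root of its variable. It follows that $Y_r\otimes_YY_s\cong Y_{r+s}$, where the variable of the first factor becomes $y^{2^s}$.

Consider an oriented cycle with vertices $0,\dots,n-1$, read modulo $n$. The edge $i$ runs from $i$ to $i+1$, and the edge $n-1$ is called \emph{twisted}. We attach an $S$-bimodule $V_i$ to each edge.
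\begin{itemize}
\item For even $i$, $V_i=Sq\oplus Sq'$ is free of rank two on the left, $Y$ commutes with $q$ and $q'$, and $qb=bq$, $q'b=yb\,q'$. This module is also free of rank two on the right.
\item For odd $i$, $V_i=S\otimes_YY_\epsilon\otimes_YS$, where $\epsilon=1$ for the twisted edge and $\epsilon=0$ otherwise. This bimodule is generated by $p=1\otimes1\otimes1$.
\end{itemize}
Write $(i,s)$ for the path of length $s\ge1$ starting at $i$. The sum of the bimodules $V_i\otimes_S\dots\otimes_SV_{i+s-1}$ over all paths is a ring without identity, under concatenation; paths which cannot be concatenated have product zero. Let $J=\bigoplus J_{i,s}$ be its quotient by the ideal generated by the sub-bimodules spanned by
\begin{equation}\label{eq:rel}
p\otimes(q-q')\qquad\text{and}\qquad(q+q')\otimes p,
\end{equation}
taken for all pairs of consecutive edges. The ring $J$ is graded both by length and by degree in $b$. If $(i,s)$ crosses the twisted edge $r$ times, then
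\begin{equation}\label{eq:twist}
yw=wy^{2^r}\qquad\text{for }w\in J_{i,s}.
\end{equation}

\begin{lem}\label{lem:str}
Suppose that $(i,s)$ crosses the twisted edge $r$ times. As a right $Y$-module, $J_{i,s}$ is a direct sum of modules of the form $Y_r$ or $Y_r/(y^e+1)$ with $e\ge1$. The summands are homogeneous in $b$, with finitely many in each degree. If $s\ge4$, then $J_{i,s}\ne0$ and only summands of the second form occur. In particular, $J$ is torsion-free as an abelian group.
\end{lem}

\begin{proof}
The case $s=1$ is clear. Let $s\ge2$, and write $V=Sq\oplus Sq'$. An odd edge has a free factor $S$ on either side, so each relation~\eqref{eq:rel} affects only the adjacent copy of $V$. Hence $J_{i,s}$ is a tensor product over $Y$ of the following modules, in the order of the path.
\begin{itemize}
\item Each odd edge contributes $Y_\epsilon$.
\item Each end of the path contributes $S$, $V/S(q+q')$ or $V/(q-q')S$. All three are free of rank one over $Y$ in each degree.
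\item Each \emph{inner} even edge, that is, one which is neither first nor last, contributes $Z=V/\bigl((q-q')S+S(q+q')\bigr)$.
\end{itemize}
In degree $m$, the module $Z$ has generators $b^mq$, $b^mq'$ and relations $b^mq=y^mb^mq'$ and $b^mq=-b^mq'$. Therefore
\[
Z\cong\bigoplus_{m\ge0}Y/(y^m+1).
\]
So the summands of $J_{i,s}$ are the rings $Y_r/(y^{e_1}+1,\dots,y^{e_h}+1)$ with $e_j=2^{r_j}m_j$. Here $h$ is the number of inner even edges, $r_j$ is the number of twisted edges after the $j$-th of them, and the $m_j\ge0$ are arbitrary. If $s\ge4$, then $h\ge1$.

Suppose that $h\ge1$. The subgroup of $\Z\times\{\pm1\}$ generated by the pairs $(e_j,-1)$ either contains $(0,-1)$ or is generated by one pair $(e,-1)$ with $e\ge1$. In the first case the summand is zero, since $2$ is invertible. In the second it is $Y_r/(y^e+1)$, a localization of a torsion-free ring. Taking $m_j=2^{v-r_j}$ with $2^v\ge2^rN$ gives $Y_r/(y^{2^v}+1)$. This ring is nonzero, as it maps to $\mathbb C$ by sending $y$ to a root of unity of order $2^{v+1}$.
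\end{proof}

Let $I=M_3(J)$, with components $I_{i,s}=M_3(J_{i,s})$, and let $I_{\ge4}$ be the sum of the components of length at least $4$. The ring $I$ is \emph{quadratic} in the following sense. As an abelian group, $I_{i,s}$ is the quotient of $I_{i,1}\otimes_\Z\dots\otimes_\Z I_{i+s-1,1}$ by the kernels of the multiplication maps $I_{j,1}\otimes_\Z I_{j+1,1}\to I_{j,2}$, inserted in all positions. Indeed, both the relations~\eqref{eq:rel} and the relations defining tensor products over $M_3(S)$ involve only two adjacent factors.

We now unroll the long paths. Say that $w\in I$ has \emph{level} $v\ge0$ if $wy^e=-w$ for some $e\ge1$ of $2$-adic valuation $v$. The elements of a given level form a subgroup. Since $2$ is invertible, the sum of these subgroups is direct. By Lemma~\ref{lem:str}, each $I_{i,s}$ with $s\ge4$ is the sum of its parts of the various levels. By~\eqref{eq:twist}, if $w$ has level $v$ and $w'$ lies over a path with $r$ twisted edges, then
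\begin{equation}\label{eq:level}
w'w\text{ has level }v,\qquad ww'\text{ has level }v+r.
\end{equation}

For integers $i<j$, let $\hat I_{ij}$ be a copy of $I_{i,j-i}$. Let $\hat I=\bigoplus_{i<j}\hat I_{ij}$, where the product $\hat I_{ij}\times\hat I_{jk}\to\hat I_{ik}$ is taken from $I$ and all other products are zero. For $j-i\ge4$, let $\pi\colon\hat I_{ij}\to I$ send an element to its part of level $\lfloor j/n\rfloor$; this part is zero if $j<0$.

\begin{lem}\label{lem:pi}
The map $\pi\colon\hat I_{\ge4}\to I_{\ge4}$ is a ring homomorphism, and $I_{\ge4}$ is the direct sum of the groups $\pi(\hat I_{ij})$.
\end{lem}

\begin{proof}
Let $u\in\hat I_{ij}$ and $w\in\hat I_{kl}$. The path from $k$ to $l$ has $\lfloor l/n\rfloor-\lfloor k/n\rfloor$ twisted edges. By~\eqref{eq:level}, the product $\pi(u)\pi(w)$ vanishes unless $j\equiv k\pmod n$ and $\lfloor j/n\rfloor=\lfloor k/n\rfloor$, that is, unless $j=k$. If $j=k$, then~\eqref{eq:level} shows that $\pi(u)\pi(w)$ is the part of $uw$ of level $\lfloor l/n\rfloor$. For the second statement, note that a pair $(i,j)$ with $j\ge0$ carries the same information as a path together with a level.
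\end{proof}

For $m\ge1$, let $I[m]$ be the sum of the groups $\pi(\hat I_{ij})$ with $-m\le i<j\le m$. These subrings are nilpotent and their union is $I_{\ge4}$. So $I$ is nil, and $H=1+I$ is a group.

Let $a\in M_3(S)$ be the companion matrix of $X(X+1)(X-b)+1$. Then $a$ and $a+1$ are invertible, and $b=a+(a(a+1))^{-1}$. For each vertex $i$, let $T_i$ be a free abelian group of rank five, whose generators we map to the commuting units
\[
2,\qquad y,\qquad y^N-1,\qquad a,\qquad a+1
\]
of $M_3(S)$. The additive span of the image of $T_i$ contains the scalar matrices $S$. The group $T=\prod_iT_i$ acts on the ring $I$ by $\tau\cdot w=\tau_iw\tau_{i+s}^{-1}$ for $w\in I_{i,s}$. We set
\[
\Delta=H\rtimes T,\qquad t=(y^{2i+1})_{0\le i<n}\in T.
\]

\begin{prop}\label{prop:Delta}
The group $\Delta$ is torsion-free and residually finite. The subgroup $H$ contains $UT_m(\Z)$ for every $m$, and $\conj_t$ is uniform on $H$.
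\end{prop}

\begin{proof}
The term of least length in $(1+w)^k-1$ is $k$ times that of $w$. Hence $H$ and $\Delta$ are torsion-free.

For positive integers $L,\ell,M$, let $K\subseteq I$ be the sum of $\ell I$, of $I(y^M-1)$, and of all components whose length or degree in $b$ exceeds $L$. By~\eqref{eq:twist}, $K$ is a $T$-invariant two-sided ideal. By Lemma~\ref{lem:str}, $I/K$ is a finite sum of quotients of the finite rings $Y_r/(\ell,y^M-1)$. Each summand in Lemma~\ref{lem:str} is a finitely generated commutative ring, so it is residually finite, and in each of its finite quotients $\ell=0$ and $y^M=1$ for some $\ell$ and $M$. Thus the ideals $K$ intersect in zero. The subgroups $1+K$ are therefore $T$-invariant normal subgroups of finite index in $H$ with trivial intersection, and $\Delta$ is residually finite.

Since $I_{0,4m}\ne0$, Lemma~\ref{lem:pi} gives an integer $i$ and elements $w_k\in\pi(\hat I_{i+4k-4,\,i+4k})$, $1\le k\le m$, with $w_1\cdots w_m\ne0$. The products of consecutive $w_k$ are linearly independent over $\Z$, and all other products vanish. So the elements $1+w_k$ generate $UT_{m+1}(\Z)$.

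Let $\alpha=\conj_t$. Consider a path from the vertex $i$ to the vertex $j$, where $0\le i,j<n$, with $r$ twisted edges. On the corresponding component of $I$ we have
\[
\alpha(w)=wy^e,\qquad e=2^r(2i+1)-(2j+1).
\]
If $r\le1$, then $0<|e|<4n$, so $e$ divides $N$ and $1-y^e$ is a unit of $Y$. If $r\ge2$, then $e$ is odd and the path has length at least $4$. For $w$ with $wy^f=-w$ we then have
\[
w=\tfrac12\,w\,(1+y^e+\dots+y^{e(f-1)})(1-y^e).
\]
Thus $1-\alpha$ is surjective on every $I_{i,s}$ and on every $\pi(\hat I_{ij})$. Filtering by length and applying Lemma~\ref{lem:unif}(1), we see that $\alpha$ is uniform on each $1+I[m]$ and on $1+I/I_{\ge4}$. By Lemma~\ref{lem:unif}(2) and (1), it is uniform on $H$.
\end{proof}

\section{Finite presentability}\label{sec4}

We first treat the subgroups of $\Delta$ coming from paths of length at most two, and then show that their relations imply all the others.

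Let $M$ be a finitely generated $\Z T$-module. Call a nonzero homomorphism $\chi\colon T\to\mathbb R$ \emph{bad} for $M$ if $M$ is not finitely generated over the monoid $\{\tau:\chi(\tau)\ge0\}$. The module is \emph{tame} if there is no $\chi$ such that both $\chi$ and $-\chi$ are bad. By the theorem of Bieri and Strebel~\cite[Theorem~A]{BS}, $M\rtimes T$ is finitely presented if $M$ is tame. We will use the following observation.
\begin{itemize}
\item[$(*)$] If some $\mu\in\Z T$ supported in $\{\chi>0\}$ acts on $M$ as the identity, then $\chi$ is not bad for $M$.
\end{itemize}
Indeed, $\tau m=\tau\mu^km$, and $\tau\mu^k$ is supported in $\{\chi\ge0\}$ for large $k$.

Call a path \emph{short} if its length is at most $2$. For a short path $\beta$, the bimodule $J_\beta$ is finitely generated, because the even $V_i$ are finitely generated on each side. So $I_\beta$ is a finitely generated $\Z T$-module. Two paths are \emph{composable} if one ends where the other starts. A pair of distinct short paths $\beta,\beta'$ is \emph{good} if they are not composable, or if both have length one. Put $\Delta_{\beta\beta'}=\langle T,\,1+I_\beta,\,1+I_{\beta'}\rangle\le\Delta$.

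\begin{lem}\label{lem:pairs}
For every good pair, $\Delta_{\beta\beta'}$ is finitely presented.
\end{lem}

\begin{proof}
We show that $I_\beta\oplus I_{\beta'}$ is tame. Suppose that $\chi\ne0$ is bad for $I_\gamma$ and $-\chi$ is bad for $I_{\gamma'}$, where $\gamma,\gamma'\in\{\beta,\beta'\}$ may be equal. If a vertex $v$ is not an endpoint of both $\gamma$ and $\gamma'$, then $T_v$ acts trivially on one of the two modules, and $(*)$ gives $\chi(T_v)=0$.

Suppose that $v$ is the initial vertex of both. Consider the identities
\[
2-1-1=0,\qquad (y^N-1)-y^N+1=0,\qquad (a+1)-a-1=0,
\]
whose terms we regard as elements of $T_v$. If the minimum of $\chi$ on the three terms of an identity were attained only once, we could divide by that term and contradict $(*)$. So the minimum is attained at least twice. Using $-\chi$, so is the maximum. Hence $\chi$ is constant on the terms of each identity, which gives $\chi(T_v)=0$. The same argument, with inverses, applies if $v$ is the final vertex of both.

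It remains to consider two consecutive edges $\gamma,\gamma'$, with $\chi$ vanishing on every $T_v$ except at their common vertex. One of these edges is even. Its module is finitely generated over the group $T_u$ at its other endpoint $u$, so neither $\chi$ nor $-\chi$ is bad for it. This contradiction proves tameness.

If $\beta$ and $\beta'$ are not composable, then $\Delta_{\beta\beta'}=(I_\beta\oplus I_{\beta'})\rtimes T$, and we are done. Otherwise let $\delta$ be their concatenation, which is composable with neither. The amalgam $P$ of $\Delta_{\beta\delta}$ and $\Delta_{\beta'\delta}$ over $I_\delta\rtimes T$ is finitely presented, and it maps onto $\Delta_{\beta\beta'}$. The kernel $K$ meets the normal subgroup $I_\delta$ of $P$ trivially. So $K$ is isomorphic, as a $P$-group, to the kernel of $P/I_\delta\to(I_\beta\oplus I_{\beta'})\rtimes T$. The target is finitely presented, so $K$ is finitely generated as a normal subgroup.
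\end{proof}

In the next lemma, $A=\bigoplus_{i<j}A_{ij}$ is a quadratic ring with indices in an interval of $\Z$. We assume that $A_{ij}A_{jk}=A_{ik}$, and that $A_{ij}A_{kl}=0$ for $j\ne k$. For $d\ge1$, let $A_{\ge d}$ be the sum of the $A_{ij}$ with $j-i\ge d$.

\begin{lem}\label{lem:local}
Let $\Gamma$ be a group, and let homomorphisms $x_{ij}\colon A_{ij}\to\Gamma$ be given for $d\le j-i\le4d-2$. Suppose that the relations
\begin{align}
[x_{ij}(u),x_{kl}(w)]&=1\qquad\text{if $j\ne k$ and $l\ne i$},\label{eq:S1}\\
[x_{ij}(u),x_{jk}(w)]&=x_{ik}(uw)\label{eq:S2}
\end{align}
hold whenever all their terms are defined. Then there is a homomorphism $1+A_{\ge d}\to\Gamma$ sending $1+u$ to $x_{ij}(u)$ for $u\in A_{ij}$.
\end{lem}

\begin{proof}
Together with additivity, the relations \eqref{eq:S1} and \eqref{eq:S2} in all lengths $\ge d$ present $1+A_{\ge d}$. Indeed, they allow one to collect any word into an ordered product with one factor for each pair $(i,j)$. So it suffices to extend the maps $x_{ij}$ by induction on length.

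Assume that they are defined, and satisfy the relations, in the lengths from $d$ to $s-1$, where $s\ge4d-1$. Write $X_{ij}$ for the image of $x_{ij}$. Fix $i,k$ with $k-i=s$, and call $j$ a \emph{cut} if $i+d\le j\le k-d$. There are at least $2d$ cuts. For a cut $j$, put $c_j(u,w)=[x_{ij}(u),x_{jk}(w)]$.

\emph{Changing the cut.} Let $j,j'$ be cuts with $j'-j\ge d$. Put $g_1=x_{ij}(u_1)$, $g_2=x_{jj'}(u_2)$, $g_3=x_{j'k}(u_3)$, $g_{12}=[g_1,g_2]$ and $g_{23}=[g_2,g_3]$. By~\eqref{eq:S1}, $g_1$ commutes with $g_3$, and $g_{23}$ commutes with $g_{12}$ and $g_3$. Hence
\[
{}^{g_1}g_{23}=[g_{12}g_2,g_3]={}^{g_{12}}g_{23}\,[g_{12},g_3]=[g_{12},g_3]\,g_{23}.
\]
That is, $c_j(u_1,u_2u_3)=c_{j'}(u_1u_2,u_3)$. Any two cuts are joined by a chain of cuts in which consecutive terms are at least $d$ apart. So for a sequence $\mathbf w=(w_1,\dots,w_s)$ with $w_l\in A_{i+l-1,i+l}$, the element
\[
c(\mathbf w)=c_j(w_1\cdots w_{j-i},\;w_{j-i+1}\cdots w_s)
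\]
does not depend on the cut $j$.

\emph{Commutation.} We claim that $c(\mathbf w)$ commutes with every previously defined $X_{lm}$ with $m\ne i$ and $l\ne k$. If some cut $j$ differs from $l$ and $m$, then $X_{lm}$ commutes with $X_{ij}$ and $X_{jk}$, and the claim follows. Otherwise both $l$ and $m$ are cuts. Write $c(\mathbf w)=[g,g']$ with $g\in X_{il}$ and $g'\in X_{lk}$. An element of $X_{lm}$ commutes with $g'$ and conjugates $g$ to $gg''$ for some $g''\in X_{im}$. Since $g''$ commutes with $g'$, we have $[gg'',g']=[g,g']$.

\emph{The new map.} In particular, the elements $c(\mathbf w)$ are central in $\langle X_{ij},X_{jk}\rangle$ for every cut $j$. Since $A_{ij}$ and $A_{jk}$ are spanned by products of elements of length one, each $c_j$ is biadditive, with values in the abelian group generated by the $c(\mathbf w)$. So $c$ is multiadditive. It vanishes on a quadratic relation at any given vertex, as one sees by computing with a cut at a different vertex. Hence $c$ induces a homomorphism $x_{ik}\colon A_{ik}\to\Gamma$. This map satisfies~\eqref{eq:S2}, and it satisfies~\eqref{eq:S1} with all shorter pairs.

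Finally, let $(l,m)$ be a pair of length $s$ with $m\ne i$ and $l\ne k$. At most one of $i,k$ lies strictly between $l$ and $m$, so $(l,m)$ has a cut $j\ne i,k$. Then $X_{ik}$ commutes with $X_{lj}$ and $X_{jm}$, and hence with $X_{lm}$.
\end{proof}

\begin{prop}\label{prop:fp}
The group $\Delta$ is finitely presented.
\end{prop}

\begin{proof}
Take the free product of the groups $\Delta_{\beta\beta'}$ over all good pairs. Identify all the copies of $T$ and, for each short path $\delta$, all the copies of $I_\delta\rtimes T$. These subgroups are finitely generated, so the resulting group $\tilde\Delta$ is finitely presented by Lemma~\ref{lem:pairs}. We show that the natural map $\rho\colon\tilde\Delta\to\Delta$ is an isomorphism.

\emph{Paths in an arc.} Deleting one edge from the cycle leaves an \emph{arc}. The components of $I$ over the paths in this arc form a quadratic subring $A$. The defining relations of $\tilde\Delta$ include the hypotheses of Lemma~\ref{lem:local} for $d=1$. So $\rho$ has a homomorphic section over the subgroup $1+A$ of $H$.

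For $w\in I_{i,s}$ with $s<n$, let $x(w)$ be the image of $1+w$ under such a section. It is a product of iterated commutators of elements of length one. Hence it does not depend on the arc, and the map $x$ is $T$-equivariant. Any relation in $H$ among elements lying over a common arc also holds among their images under $x$.

\emph{Long paths.} For $w\in\hat I_{ij}$ with $4\le j-i\le14$, put $x_{ij}(w)=x(\pi(w))$. Since $\pi$ is a ring homomorphism, the elements $1+\pi(w)$ satisfy \eqref{eq:S1} and \eqref{eq:S2} in $H$. Two paths of length at most $14$ use at most $28$ of the $30$ edges, so they lie in a common arc. Therefore the $x_{ij}$ satisfy the same relations in $\tilde\Delta$. Lemma~\ref{lem:local} with $d=4$ now gives a homomorphism $\sigma\colon1+\hat I_{\ge4}\to\tilde\Delta$ such that $\rho\sigma$ is induced by $\pi$.

We claim that $\sigma$ is trivial on $1+\ker\pi$. By Lemma~\ref{lem:pi}, this group is generated by the elements $1+w$, where $w\in\hat I_{ij}$ has some level $v\ne\lfloor j/n\rfloor$. If $j-i\le14$, then $\sigma(1+w)=1$ by definition. Otherwise, by~\eqref{eq:level}, $w$ is a sum of products $w'w''$, where $w'\in\hat I_{i,j-4}$ and $w''\in\hat I_{j-4,j}$ has level $v$. Then $\sigma(1+w'')=1$, and the claim follows from~\eqref{eq:S2}.

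Consequently, $\rho$ maps the image $K$ of $\sigma$ isomorphically onto $1+I_{\ge4}$. The group $K$ contains $x(I_{i,s})$ for $4\le s\le14$, and it is generated by those with $s\le7$. Conjugating such a generator $x(w)$ by $x(u)$, with $u$ of length one, gives $x(w)$, $x(w)x(uw)$ or $x(w)x(-wu)$. These conjugates lie in $K$, and $T$ normalizes $K$. Since $T$ and the elements $x(u)$ generate $\tilde\Delta$, the subgroup $K$ is normal.

\emph{The quotient.} The relations over arcs allow us to write every element of $\tilde\Delta/K$ as
\[
\prod_{s=1}^3\prod_{i=0}^{n-1}x(w_{i,s})\cdot\tau,\qquad w_{i,s}\in I_{i,s},\quad\tau\in T.
\]
Every element of $(1+I/I_{\ge4})\rtimes T$ has exactly one expression of the corresponding form. So $\rho$ also induces an isomorphism $\tilde\Delta/K\to\Delta/(1+I_{\ge4})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Propositions~\ref{prop:Delta} and~\ref{prop:fp}, Corollary~\ref{cor:fp} applies to $\Delta$ and $\conj_t$. It gives a finitely presented subgroup $G\le\Delta^{15}$ which contains $H$ and has a uniform automorphism. Like $\Delta^{15}$, it is torsion-free and residually finite. The derived lengths of the solvable subgroups of a solvable-by-finite group are bounded, whereas those of the groups $UT_m(\Z)$ are not. So $G$ is not solvable-by-finite.
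\end{proof}

\section{A universal finitely presented group}\label{sec5}

By Higman's theorem~\cite{Hig}, there is a finitely presented group $K$ containing every recursively presented group, including those given on a countable set of generators.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Gamma=K\times\langle t\rangle$, with $t$ of infinite order. Form the multiple HNN extension
\[
\Gamma^*=\langle\,\Gamma,\ s_w\mid s_wts_w^{-1}=wt\,\rangle,
\]
where $w$ runs over all words in the generators of $K$. Let $\deg\colon\Gamma^*\to\Z$ send $t$ to $1$ and kill $K$ and all the $s_w$. The group $\Gamma^*$ is recursively presented, so there is an embedding $\eta\colon\Gamma^*\to K$. Then $\psi(g)=\eta(g)t^{\deg g}$ is an embedding $\Gamma^*\to\Gamma$ which preserves degrees. Consider the ascending HNN extension
\[
\Sigma=\langle\,\Gamma,\ z\mid zgz^{-1}=\psi(g)\text{ for }g\in\Gamma\,\rangle .
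\]
Its normal subgroup $H=\bigcup_mz^{-m}Kz^m$ has quotient $\Z^2$, generated by the images of $t$ and $z$.

For $w\in K$, the element $z^{-1}\psi(s_w)z\in H$ conjugates $t$ to $wt$. So each set $z^{-m}Ktz^m$ lies in a single $H$-conjugacy class. These sets increase with $m$, and their union is $Ht$. Hence $Ht$ is a single $H$-conjugacy class, which means that $\conj_t$ is uniform on $H$.

Since $ztz^{-1}\in Ht$, there is $h\in H$ such that $hz$ commutes with $t$. The group $H\rtimes\langle hz\rangle=\langle K,z\rangle$ is the ascending HNN extension of $K$ along $\psi|_K$, so it is finitely presented. Corollary~\ref{cor:fp} now gives a finitely presented group which contains $K$ and has a uniform automorphism.
\end{proof}

\section{Subgroups of residually finite groups without property $R_\infty$}\label{sec6}

This section is independent of Sections~\ref{sec3}--\ref{sec5} and reuses some letters. An automorphism of a finite group is uniform exactly when it has no nontrivial fixed point. In that case it is also uniform on every invariant subgroup.

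\begin{lem}\label{lem:solv}
Every finite solvable group embeds in a finite solvable group with a uniform automorphism.
\end{lem}

\begin{proof}
Let $V$ be a nontrivial abelian normal subgroup of the given group $F$. By induction, $F/V$ embeds in a finite solvable group $U$ with a uniform automorphism $\alpha$, say of order $e$. Put $V'=V\otimes\Z[z]/(z^{2e}-z^e+1)$. By the Kaloujnine--Krasner theorem, $F$ embeds in $V'\wr U$. Extend $\alpha$ to the base group by $\alpha(f)(u)=zf(\alpha^{-1}(u))$. There $\alpha^e$ is multiplication by $z^e$, and $1-z^e$ is a unit. So the extension has no nontrivial fixed point.
\end{proof}

We next choose a group of operators. Let $\zeta_k$ denote a primitive $k$-th root of unity, and consider the additive group $A=\Z[\zeta_6]$ and the restricted wreath product $Q=\Z[\zeta_{216}]\wr\Z[\zeta_{36}]$. Multiplication by the three roots of unity defines an automorphism $\theta$ of $\Pi=Q*A$ with $\theta^{216}=1$. For $m\ge1$, let $E_m=Q^{A/mA}\rtimes A$. This is the quotient of $\Pi$ by the subgroups $[Q,mA]$ and $[Q,{}^aQ]$ for $a\notin mA$, and $\theta$ acts on it. Let $E$ be the image of $\Pi$ in $\prod_mE_m$.

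The group $E$ is finitely generated. It is residually finite, since the finitely generated metabelian group $Q$ is~\cite{Hall}. The product $\prod_mE_m$ has an invariant normal series with three abelian factors, on which $\theta$, $\theta^6$ and $\theta^{36}$, respectively, satisfy $X(1-X)=1$. Intersecting this series with $E$ and applying Lemma~\ref{lem:unif}(1), we see that $\theta$ is uniform on $E$.

Fix an epimorphism $Q\to\Z\wr\Z^3$. Choose elements $\tau,s,\sigma_1,\sigma_2\in Q$ mapping to the generator of the base group and to a basis of $\Z^3$, respectively.

For a right $\Pi$-set $X$ and a function $f$ from $X$ to a group, put $(\gamma f)(x)=f(x\gamma)$. Let $W$ be the free group on symbols $z_\gamma$, $\gamma\in\Pi$, on which $\Pi$ acts by left multiplication of indices. For $w\in W$, let $w(f)$ be the result of substituting $\gamma f$ for $z_\gamma$. Put $v_k=z_{s^k}^{-1}z_{\tau s^k}$.

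Fix an epimorphism $h\colon A\to\Z$. Every $\gamma\in\Pi$ can be written as ${}^{a_1}q_1\cdots{}^{a_l}q_l\,a_0$, with $a_i\in A$ and $q_i\in Q$. Call $\gamma$ \emph{$r$-backward} if this can be done with $-r\le h(a_i)\le-1$ for all $i$. Call $w\in W$ $r$-backward if all its indices are. Every $w$ has a translate by an element of $A$ which is $r$-backward for some $r$. Enumerate all backward words as $w_1,w_2,\dots$.

The next proposition produces a function which stores the solutions of equations involving that same function.

\begin{prop}\label{prop:model}
Let $U$ be a finite solvable group with a uniform automorphism $\alpha$, and put $\lambda=L_\alpha^{-1}$. Let $n\ge1$, and let $g_2,g_3,\dots\in U$ be almost all trivial. There are a finite $E$-set $X$, a nonempty subset $X_0\subseteq X$ and a function $f\colon X\to U$ such that:
\begin{enumerate}
\item $\sigma_1f=\alpha\circ f$ and $\sigma_2f=\lambda\circ f$;
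\item $v_{2i-1}(f)=w_i(\lambda\circ f)^{-1}\,\bigl(\lambda\circ w_i(f)\bigr)$ for $1\le i\le n$;
\item for every $i\ge2$, the function $v_{i!}(f)$ equals $g_i$ on $X_0$ and $1$ elsewhere.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w_1,\dots,w_n$ be $r$-backward, and let $D$ be the derived length of $U$. Choose $M\ge|U|$ so that $g_i=1$ for $i\ge M$ and $m=M!$ exceeds both $2n$ and $r(D+2)$. The permutations $\alpha$ and $\lambda$ of $U$ commute, fix $1$, and have order dividing $m$.

Let $\Omega=(\Z/m\Z)^4$, with points written $(c,k,k_1,k_2)$, and let $\Omega_0=\{(c,0,0,0)\}$. The group $Q$ acts on $\Omega$ through $\Z\wr\Z^3$. The elements $s,\sigma_1,\sigma_2$ add $1$ to $k,k_1,k_2$, respectively, while $\tau$ adds $1$ to $c$ on $\Omega_0$ and fixes the other points. Put $C=A/mA$ and $X=\Omega^C\times C$. An element $a\in A$ sends $(\omega,j)$ to $(\omega,j+a)$, and an element of $Q$ acts on the coordinate $\omega_j$ of $(\omega,j)$. This action of $\Pi$ factors through $E_m$.

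The \emph{height} $|j|$ of $j\in C$ is the representative of $h(j)$ modulo $m$ in the interval $[-r,m-r-1]$. Let $X_0$ consist of the $(\omega,j)$ such that $|j|=0$ and $\omega_i\in\Omega_0$ whenever $|i|\ge0$. Write $\omega^i$ for $\omega$ with its $i$-th coordinate replaced by zero.

We define $f_j=f(\,\cdot\,,j)$ by induction on height. Put $f_j=1$ if $|j|<0$. Let $|j|\ge0$. A backward element moves $(\omega,j)$ to a point of smaller height, and it changes only coordinates of height less than $|j|$. So the right side of (2) is already defined at $(\omega,j)$; denote its value by $d_{j,2i-1}(\omega)$. For $2\le i<M$, put $d_{j,i!}(\omega)=g_i$ if $(\omega,j)\in X_0$. Let all other values $d_{j,k}(\omega)$, $k\in\Z/m\Z$, be $1$. Now set
\[
f_j(\omega)=\alpha^{k_1}\lambda^{k_2}\bigl(d_{j,k}(\omega^j)^c\bigr),\qquad\text{where }\omega_j=(c,k,k_1,k_2).
\]
Then (1) holds.

Call a function $F\colon\Omega^C\to U$ \emph{flat at $i$} if $F(\omega)=F(\omega^i)$ when $\omega_i\in\Omega_0$, and $F(\omega)=1$ otherwise. This property is preserved by products and inverses, by composition with maps $U\to U$ fixing $1$, and by letting $Q$ act on other coordinates. By induction on height, $d_{j,k}$ is flat at every $i$ with $|i|\ge|j|$, and $f_j$ is flat at every $i$ with $|i|>|j|$.

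For $|j|\ge0$, the definition of $f_j$ shows that $v_k(f)(\omega,j)$ equals $d_{j,k}(\omega^j)$ if $\omega_j\in\Omega_0$, and equals $1$ otherwise. By flatness at $j$,
\[
v_k(f)(\omega,j)=d_{j,k}(\omega).
\]
This proves (2) in nonnegative heights. It also proves (3): in negative heights $v_k(f)=1$, and for $i\ge M$ we have $i!\equiv0\pmod m$ and $d_{j,0}=1$.

We claim that $f_j$ takes values in the derived subgroup $U^{(l)}$ whenever $|j|\ge lr$. Suppose that this holds for $l$, and let $|j|\ge(l+1)r$. Then all values of $f$ which enter the right side of (2) at $(\omega,j)$ lie in $U^{(l)}$. The map $\lambda$ preserves $U^{(l)}$ and induces the homomorphism $(1-\alpha)^{-1}$ on $U^{(l)}/U^{(l+1)}$. So every $d_{j,k}$, and hence $f_j$, takes values in $U^{(l+1)}$. This proves the claim, and shows that $f_j=1$ for $|j|\ge rD$.

Finally, if $|j|<0$, the right side of (2) at $(\omega,j)$ involves only heights which are negative or at least $m-2r\ge rD$. So both sides of (2) are trivial there.
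\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
\emph{Sufficiency in (1).} Choose normal subgroups $\Lambda=\Lambda_0\ge\Lambda_1\ge\cdots$ with finite solvable quotients and trivial intersection. There is a generating sequence $g_2,g_3,\dots$ of $\Lambda$ of which each $\Lambda_n$ contains almost all terms. To obtain it, take a transversal for $\Lambda_{n+1}$ in $\Lambda_n$ for every $n$. Then multiply the $n$-th element of $\Lambda$ by members of these transversals so that the result lies in $\Lambda_n$, and add the result to the list.

Embed $\Lambda/\Lambda_n$ in a group $U_n$ as in Lemma~\ref{lem:solv}, and apply Proposition~\ref{prop:model} to $U_n$, $n$ and the images of the $g_i$. This gives sets $X_n$ and an element $f$ of $P=\prod_{n\ge1}U_n^{X_n}$. The maps $\alpha$ and $\lambda$ act on $P$ pointwise and commute with $E$. Let $H=\{w(f):w\in W\}$ be the subgroup generated by the $E$-orbit of $f$. By part (1) of the proposition, $H$ is $\alpha$-invariant and contains $\lambda\circ f$. By part (3), the elements $v_{i!}(f)$ generate a copy of $\Lambda$.

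Let $K=H\cap\bigoplus_nU_n^{X_n}$. This is a union of finite invariant subgroups on which $\alpha$ has no nontrivial fixed point, so $\alpha$ is uniform on $K$. By part (2), the element $x=w_i(\lambda\circ f)\,v_{2i-1}(f)$ of $H$ satisfies $L_\alpha(x)=w_i(f)$ in all coordinates $n\ge i$. Every element of $H$ is an $E$-translate of some $w_i(f)$, so $\alpha$ is uniform on $H/K$. Hence it is uniform on $H$.

By Proposition~\ref{prop:double}, $G=H^{216}\rtimes E$ has a uniform automorphism. It is generated by $E$ and $216$ copies of $f$. It is residually finite, because $E$ is, and because $H$ has $E$-invariant normal subgroups of finite index with trivial intersection.

\emph{Sufficiency in (2).} Let $\Lambda'$ be a residually finite-solvable normal subgroup of finite index $d$, and put $F=\Lambda/\Lambda'$. Embed $\Lambda'$ in a group $G$ as above, with a uniform automorphism $\varphi$. Then $\Lambda$ embeds in the finitely generated residually finite group $G^d\wr F$. Let $\Psi$ act trivially on $F$, and on each copy of $G^d$ by $(x_0,\dots,x_{d-1})\mapsto(\varphi(x_{d-1}),x_0,\dots,x_{d-2})$.

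For $u\in F$, the automorphism $\conj_u\circ\Psi$ permutes the $d^2$ copies of $G$ in cycles of length $d$, and its $d$-th power is $\varphi$ on each copy. By Lemma~\ref{lem:unif}(3), it is uniform on the base group $B$. So the coset $Bu$ lies in a single $\Psi$-twisted class, and $R(\Psi)\le d$.

\emph{Necessity.} We use the following result of Guralnick and Navarro~\cite[Theorem~B]{GN}. If all elements of some coset of a normal subgroup of a finite group are conjugate, then that subgroup is solvable.

Let $G$ be finitely generated and residually finite, with $R(\varphi)<\infty$. Choose a characteristic subgroup $G_0$ of finite index which maximizes the Reidemeister number induced on $G/G_0$. If $R(\varphi)=1$, take $G_0=G$. Let $G_1\le G_0$ be any characteristic subgroup of finite index in $G$, and let $\bar\varphi$ be the induced automorphism of $G/G_1$. By maximality, $G/G_1\to G/G_0$ is bijective on twisted classes, so $G_0/G_1$ lies in the class of $1$. Equivalently, all elements of the coset $(G_0/G_1)\bar\varphi$ are conjugate in $(G/G_1)\rtimes\langle\bar\varphi\rangle$. Thus $G_0/G_1$ is solvable. The subgroups $G_1$ intersect trivially, so $G_0$ and all its subgroups are residually finite-solvable.
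\end{proof}

\section{Some questions}\label{sec7}

Our examples realize any two of the three conditions of finite presentability, residual finiteness and non-amenability. We have not been able to realize all three at once.

\begin{quest}
Does every finitely presented residually finite non-amenable group have property $R_\infty$?
\end{quest}

The proof of Proposition~\ref{prop:fp} depends on the fact that the long paths can be laid out on a line, and this is also what makes $\Delta$ amenable. All our groups have infinite abelianization, because of Proposition~\ref{prop:double}. This leads to a second question.

\begin{quest}
Does every infinite residually finite group with property~(T) have property $R_\infty$?
\end{quest}

\end{document}
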